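# Exact frequencies and Landau damping of spin waves in an elongated trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exchange mean field lets a noncondensed gas of two-level atoms carry spin waves. In a trap, these modes are usually calculated by truncating the moment equations or by freezing the radial profile. We determine the axial modes with neither approximation, in the limit $\omega_z/\omega_\perp\to0$ at any fixed value of $gn/\hbar\omega_\perp$, where $n$ is the peak density and $g$ the interaction parameter. We prove that the three-dimensional linearized kinetic equation, with the full collision integral, reduces to a complex diffusion equation, and we find its coefficient explicitly for the collisionless gas and the relaxation-time model. Radial orbits Landau damp every axial spin wave precisely when $gn>2\hbar\omega_\perp$. The onset exponent is $7/2$ for the dipole mode and $9/2$ for the quadrupole mode. At high density the frequencies scale as $(\ln n)/n$ rather than $1/n$. The Landau rate approaches $(\pi/2)a_j\hbar\omega_z^2/gn$, where the $a_j$ are pure numbers, with $a_1\simeq1.342$ for the dipole mode.

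## I. Introduction

When identical atoms collide, exchange rotates their spins about each other. This is enough to produce spin waves in a dilute gas far above quantum degeneracy [1]. Experiments at JILA imaged such waves in $^{87}$Rb, in a cigar-shaped trap with $\omega_z/2\pi=7$ Hz and $\omega_\perp/2\pi=230$ Hz [2,3].

Nikuni, Williams and Clark [4] calculated the dipole and quadrupole modes by the moment method. They obtained frequencies proportional to $1/n$ at strong coupling, and almost no coupling between axial and radial motion. Their truncation contains no Landau damping, and the homogeneous-gas formula [5] overestimated the extra damping in their one-dimensional simulation. They pointed to the need for a calculation based on the excitations of the trap itself.

Ragan, Mullin and Wiita [6] later estimated Landau damping numerically in the one-dimensional model, using the moment profiles as input. Spin hydrodynamic equations in a trap have also been solved numerically [7,8]. None of these treatments resolves the radial orbits.

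The closest earlier work concerns longitudinal spin diffusion, where there is no precession. Bruun and Pethick [9] showed that the dilute edge of the cloud controls the relaxation rate. Goulko, Chevy and Lobo [10] derived an axial diffusion equation by a formal expansion in $\omega_z/\omega_\perp$ and solved its radial problem by quadrature for Maxwellian collisions. They also found the low-density conductance and, by a cutoff argument supported by numerics, its logarithmic growth at high density. The form of our reduced equation is theirs.

In this paper we include the exchange field and prove that the reduction is exact in the elongated limit. We then solve the radial problem for complex relaxation rates, up to and including the collisionless case. This gives an explicit formula for Landau damping by radial orbits, its threshold laws, and the high-density frequency and damping of each axial mode. We take the linearized kinetic equation of Ref. [4] as given. The limit $\omega_z/\omega_\perp\to0$ is taken at fixed $gn/\hbar\omega_\perp$, so our results concern the strong-coupling regime $gn\gg\hbar\omega_z$ of that paper.

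## II. Spin kinetic equation

We measure time in units of $1/\omega_\perp$ and velocity in units of $v_{\rm th}=\sqrt{k_BT/m}$. The radial vector $\mathbf r$ is in units of $v_{\rm th}/\omega_\perp$, and $z$ is in units of $v_{\rm th}/\omega_z$. The equilibrium density is $n\,s(z)\rho(\mathbf r)$, and we define

$$
s=e^{-z^2/2},\qquad \rho=e^{-r^2/2},\qquad \epsilon=\frac{\omega_z}{\omega_\perp},\qquad \Omega=\frac{gn}{\hbar\omega_\perp}.
$$

Write the transverse spin fluctuation as $\delta\sigma_+=f_0\psi$, where $f_0$ is the equilibrium distribution. The linearized equation of Ref. [4] becomes

$$
\partial_t\psi+\mathcal A_\epsilon\psi=0,\qquad \mathcal A_\epsilon=T_\perp+\epsilon T_z+s\rho\Lambda,\qquad \Lambda=\gamma L-i\Omega Q, \tag{1}
$$

with

$$
T_\perp=\mathbf v_\perp\cdot\nabla_{\mathbf r}-\mathbf r\cdot\nabla_{\mathbf v_\perp},\qquad T_z=v_z\partial_z-z\partial_{v_z}.
$$

Here $Q=1-P$, where $P$ is the Maxwellian velocity average. The collision rate at the trap center is $\gamma$, and $L$ is the collision operator.

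The full $s$-wave operator is proportional to the linearized hard-sphere operator plus twice the hard-sphere test-particle operator. We use only its standard properties [11]:

- It is nonnegative, self-adjoint and invariant under reflections, and it annihilates only the constants.
- It equals multiplication by a loss rate $\ell(v)$, with $c\le\ell\le C(1+|v|)$, minus a compact operator.

Throughout, $c$ and $C$ denote positive constants. By Weyl's theorem $L$ has a spectral gap, so as quadratic forms

$$
c\,\ell\le L\le C\ell\quad\text{on the range of }Q. \tag{2}
$$

The relaxation-time model $L=Q$ has the same properties. For this model, and for the collisionless gas,

$$
\Lambda=\nu Q,\qquad \nu=\gamma-i\Omega. \tag{3}
$$

We write $\langle\cdot\rangle$ for the equilibrium average over $\mathbf r$ and $\mathbf v$ at fixed $z$, and set

$$
(\phi,\psi)=\int dz\,s\,\langle\phi^*\psi\rangle,\qquad \|\psi\|^2=(\psi,\psi),\qquad \|\chi\|_\rho^2=\langle\rho|\chi|^2\rangle .
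$$

The streaming and exchange terms are antihermitian, so $\|\psi\|$ never increases.

## III. Reduction for an elongated spin-1/2 gas

In this section $\gamma>0$, and $L$ is either of the two collision operators.

### A. Radial problem

On a radial orbit with energy $E$ and angular momentum $M$,

$$
r^2/2=A-y\cos2t,\qquad A=E/2,\qquad y=\tfrac12\sqrt{E^2-M^2}.
$$

In equilibrium $E$ has distribution $Ee^{-E}dE$, and $M/E$ is uniform on $[-1,1]$. The orbits therefore have the distribution

$$
\frac{4y\,e^{-2A}}{\sqrt{A^2-y^2}}\,dA\,dy,\qquad 0<y<A. \tag{4}
$$

A bar denotes the time average over an orbit, so $\bar\rho=e^{-A}I_0(y)$. Integration over $A$ gives

$$
\Phi_0\equiv\langle1/\bar\rho\rangle=4\int_0^\infty\frac{yK_0(y)}{I_0(y)}\,dy, \tag{5}
$$

where $I_0$ and $K_0$ are modified Bessel functions. This is the constant $15.87/2\pi\simeq2.53$ of Ref. [10]. Jensen's inequality gives $\Phi_0\ge1/\langle\rho\rangle=2$.

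The axial diffusion coefficient is defined by

$$
T_\perp\chi+\rho\Lambda\chi=v_z,\qquad D[\Lambda]=\langle v_z\chi\rangle, \tag{6}
$$

where $\chi$ is odd in $v_z$ and $\|\ell^{1/2}\chi\|_\rho<\infty$. Radial averages are understood as limits of averages over $E<E_{\max}$. This cutoff commutes with $T_\perp$, so integration by parts produces no boundary terms.

The difficulty is that collisions give no direct control where $\rho$ is small. To deal with this, define $\zeta$ on each orbit by

$$
T_\perp\zeta=1-\rho/\bar\rho,\qquad \bar\zeta=0. \tag{7}
$$

Then $|\zeta|\le2\pi$. The operator $B=\rho^{-1}T_\perp$ generates a flow that preserves $\|\cdot\|_\rho$. On odd functions ${\rm Re}\,\Lambda\ge c\gamma\ell$, so $B+\Lambda$ is invertible there. A solution of Eq. (6) is

$$
\chi=v_z\zeta+(B+\Lambda)^{-1}\left[v_z/\bar\rho-\Lambda(v_z\zeta)\right]. \tag{8}
$$

The bracket has finite norm because $\|1/\bar\rho\|_\rho^2=\Phi_0$. The solution is unique, since a homogeneous solution obeys $\langle\rho\chi^*L\chi\rangle=0$.

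Equations (6) and (7) imply

$$
D=\langle v_z(\rho/\bar\rho)\chi\rangle+\langle v_z\zeta\rho\Lambda\chi\rangle,\qquad {\rm Re}\,D=\gamma\langle\rho\chi^*L\chi\rangle. \tag{9}
$$

Now scale the density by a factor $N$, so that $\Lambda\to N\Lambda$. Equation (8) gives $\|\ell^{1/2}\chi\|_\rho\le C(1+1/N)$. The $v_z$ moment of Eq. (6) is $N\langle v_z\rho\Lambda\chi\rangle=1$, which gives $\|\ell^{1/2}\chi\|_\rho\ge c/N$. Hence

$$
N\,{\rm Re}\,D[N\Lambda]\ge c\quad(N>0),\qquad N|D[N\Lambda]|\le C\quad(N\le1). \tag{10}
$$

### B. Axial modes

For functions of $z$ we define

$$
\mathcal Du=-\frac1s(\kappa u')',\qquad \kappa(z)=s\,D[s\Lambda], \tag{11}
$$

with zero current $\kappa u'$ at infinity. More precisely, $\mathcal Du=f$ means that $(1,f)=0$ and $\kappa u'=J_f$, where $J_f(z)=\int_z^\infty sf\,dz'$.

For such $f$, the Schwarz inequality gives $|J_f|^2\le Cs\|f\|^2$. The operator $\mathcal G[h]$ defined on these functions by

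$$
(f_1,\mathcal G[h]f_2)=\int h\,J_{f_1}^*J_{f_2}\,dz
$$

is thus an absolutely convergent integral of rank-one operators. It is compact, and

$$
\|\mathcal G[h]\|\le C\int|h|\,s\,dz,\qquad \mathcal D^{-1}=\mathcal G[1/\kappa]. \tag{12}
$$

Whenever $1/\kappa$ is bounded and ${\rm Re}\,\kappa\ge0$, the operator $\mathcal D$ therefore has discrete spectrum and $e^{-t\mathcal D}$ is a contraction. Apart from the constant function, which represents the conserved total spin, the modes are

$$
\mathcal Du_j=\lambda_ju_j,\qquad \omega_j-i\Gamma_j=-i\,\frac{\omega_z^2}{\omega_\perp}\lambda_j. \tag{13}
$$

The frequency $\omega_j$ and damping rate $\Gamma_j$ are in physical units.

### C. Convergence of the dynamics

We now prove that, for every initial profile $f(z)$ of finite norm,

$$
\lim_{\epsilon\to0}\ \sup_{t\ge0}\ \big\|e^{-t\mathcal A_\epsilon}f-e^{-\epsilon^2t\mathcal D}f\big\|=0. \tag{14}
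$$

In particular, a gas prepared in the mode $u_j$ evolves with the frequency and damping rate (13), with an error that vanishes uniformly in time.

Fix $p>0$ and solve $(p+\epsilon^{-2}\mathcal A_\epsilon)\psi_\epsilon=f$. With $h_\epsilon=Q\psi_\epsilon/\epsilon$, the scalar product with $\psi_\epsilon$ gives

$$
p\|\psi_\epsilon\|^2+\gamma(h_\epsilon,s\rho Lh_\epsilon)={\rm Re}\,(\psi_\epsilon,f). \tag{15}
$$

Thus $\psi_\epsilon$ and $(s\rho\ell)^{1/2}h_\epsilon$ are bounded, and along a subsequence they converge weakly. Let $u$ be the limit of $\psi_\epsilon$. It satisfies $Qu=0$ and $T_\perp u=0$, so it depends on $z$ alone.

Let superscripts $\pm$ denote the parts even and odd in $v_z$. Since $h_\epsilon^-=\psi_\epsilon^-/\epsilon$, the odd part of the equation is

$$
T_\perp h_\epsilon^-+s\rho\Lambda h_\epsilon^-+T_z\psi_\epsilon^++\epsilon p\psi_\epsilon^-=0. \tag{16}
$$

Its limit, in the sense of distributions, is $T_\perp h^-+s\rho\Lambda h^-=-v_zu'$. Averaging against $v_z$ times a cutoff function of $E$ shows that $\int|u'|^2dz<\infty$. Uniqueness for Eq. (6) then gives $h^-=-\chi u'$, with $\chi$ evaluated for $s\Lambda$.

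Next take a smooth $w(z)$ whose derivative has compact support. Spin conservation gives

$$
p(w,\psi_\epsilon)-(v_zw',h_\epsilon^-)=(w,f). \tag{17}
$$

The bound (15) does not directly control the current in Eq. (17). However, Eqs. (7) and (16) turn the current into

$$
\begin{aligned}
(v_zw',h_\epsilon^-)={}&(v_zw'\rho/\bar\rho,\,h_\epsilon^-)+(\zeta v_zw',\,s\rho\Lambda h_\epsilon^-)\\
&-(\zeta T_z[v_zw'],\,\psi_\epsilon^+)+\epsilon p\,(\zeta v_zw',\,\psi_\epsilon^-).
\end{aligned}
$$

Each term now converges. The third tends to zero because $\langle\zeta\rangle=0$, and the fourth is $O(\epsilon)$. By Eq. (9), the sum of the first two tends to $-\int\kappa\,w'^*u'dz$. Equation (17) becomes $(p+\mathcal D)u=f$, which fixes $u$ independently of the subsequence.

Finally, the dissipation in Eq. (15) is at least that of $h_\epsilon^-$, and it is weakly lower semicontinuous. Using Eq. (9) again,

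$$
\limsup p\|\psi_\epsilon\|^2\le{\rm Re}\,(u,f)-\int{\rm Re}\,\kappa\,|u'|^2dz=p\|u\|^2 .
$$

Hence $\psi_\epsilon\to u$ in norm.

For contraction semigroups, strong convergence of the resolvents on a closed subspace implies strong convergence of the semigroups there, uniformly on bounded time intervals. This is the Trotter–Kurtz theorem [12], and it gives Eq. (14) for bounded $\epsilon^2t$. By Eq. (10) and the Gaussian Poincaré inequality, $e^{-\epsilon^2t\mathcal D}f$ tends to a constant as $\epsilon^2t\to\infty$. Both evolutions are contractions that fix constants, so the convergence is uniform for all $t$.

## IV. Solution of the radial kinetic equation

We now take $\Lambda=\nu Q$ and write $D(\nu)=D[\nu Q]$ and $\Phi(\nu)=\nu D(\nu)$.

### A. Expansion in orbit harmonics

Since $P$ annihilates odd functions, $\chi/v_z$ obeys $(\partial_t+\nu\rho)(\chi/v_z)=1$ on each orbit. The functions

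$$
e_k(t)=\exp\left[\frac{2ik}{I_0(y)}\int_0^te^{y\cos2t'}dt'\right],\qquad k\in\mathbb Z,
$$

are a complete set of $\pi$-periodic functions, orthonormal for the weight $\rho/\bar\rho$. They satisfy $\dot e_k=2ik(\rho/\bar\rho)e_k$. Their time averages $\alpha_k(y)=\overline{e_k}$ are real, even in $k$, and independent of $\nu$.

Expanding $1=(\rho/\bar\rho)\sum_k\alpha_ke_k$ gives $\chi=v_z\sum_k\alpha_ke_k/(\nu\bar\rho+2ik)$. Therefore

$$
D(\nu)=\frac{\Phi_0}{\nu}+\sum_{k\ge1}\left\langle\frac{2\nu\bar\rho\,\alpha_k^2}{\nu^2\bar\rho^2+4k^2}\right\rangle. \tag{18}
$$

Because $0<\bar\rho\le1$, the function $\Phi$ is analytic away from two cuts, $\nu=-i\Omega$ with $|\Omega|\ge2$.

In the Appendix we prove that $\Phi$ extends continuously to the closed half-plane ${\rm Re}\,\nu\ge0$. We also prove that, uniformly there as $|\nu|\to\infty$,

$$
\Phi(\nu)=\mathcal L(\nu)+o(1),\qquad \mathcal L(\nu)=\ln\nu-\tfrac12\ln(2\ln|\nu|)+c_0. \tag{19}
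$$

The constant $c_0$ is real and is given by Eq. (A7).

### B. Radial resonances

For $\nu=-i\Omega$ with $0\le\Omega\le2$, Eq. (18) shows that $\Phi$ is real. To bound it, note that $\overline{\rho e_k}=0$ for $k\neq0$, so $|\alpha_k|=|\overline{(1-\rho)e_k}|\le1-\bar\rho$. Using $\sum_{k\ge2}(k^2-1)^{-1}=3/4$, we get

$$
\Phi_0-\Phi\le\sum_{k\ge1}\left\langle\frac{2\bar\rho(1-\bar\rho)^2}{k^2-\bar\rho^2}\right\rangle\le\frac72\langle\bar\rho(1-\bar\rho)\rangle\le\frac78 .
$$

Thus $\Phi>1$ in this range.

For $\Omega>2$, some orbits satisfy $\Omega\bar\rho=2k$. Their mean precession rate matches a harmonic of the density modulation that the atom sees. At fixed $M/E$, the function $\bar\rho$ has a strictly negative derivative in $A$, so each resonance has a continuous spectral density. The limit $\gamma\to0$ in Eq. (18) therefore gives

$$
{\rm Re}\,D(-i\Omega)=\pi\sum_{k\ge1}\big\langle\alpha_k^2\,\delta(\Omega\bar\rho-2k)\big\rangle .
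$$

Integrating over $A$ with Eq. (4), we obtain

$$
{\rm Re}\,D(-i\Omega)=\frac{8\pi}{\Omega^2}\sum_{1\le k<\Omega/2}k\int_0^{y_k}\frac{y\,\alpha_k(y)^2\,dy}{I_0(y)^2\sqrt{A_k(y)^2-y^2}}. \tag{20}
$$

Here $A_k(y)=\ln[\Omega I_0(y)/2k]$, and $y_k$ is the unique root of $A_k(y)=y$.

Nearly circular orbits have $\alpha_1=-y/2+O(y^2)$, so Eq. (20) is strictly positive for all $\Omega>2$. Near threshold $A_1\simeq(\Omega-2)/2$, and the integral is asymptotic to $A_1^3/6$. Thus

$$
{\rm Re}\,D(-i\Omega)\simeq\frac{\pi}{24}(\Omega-2)^3. \tag{21}
$$

We have found that $\Phi$ has no zeros on the imaginary axis (negative $\Omega$ follows by complex conjugation). By Eq. (9) it has none for ${\rm Re}\,\nu>0$. Continuity and Eq. (19) then give

$$
|\Phi(\nu)|\ge c\qquad({\rm Re}\,\nu\ge0). \tag{22}
$$

Consequently

$$
\mathcal D^{-1}=\nu\,\mathcal G[1/\Phi(\nu s)] \tag{23}
$$

is well defined and norm-continuous for ${\rm Re}\,\nu\ge0$, $\nu\ne0$. The modes of the relaxation-time model thus have limits as $\gamma\to0$.

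### C. Collisionless gas

These limiting modes also describe a gas with no collisions, or with weak collisions of either type. Let $\gamma=\gamma_\epsilon\to0$ at any rate as $\epsilon\to0$, with $\gamma_\epsilon=0$ allowed. Then, for any profiles $w(z)$ and $f(z)$ of finite norm, any $\tau\ge0$ and any integrable weight $W$,

$$
\int d\Omega\,W(\Omega)\,(w,e^{-\tau\mathcal A_\epsilon/\epsilon^2}f)\ \longrightarrow\ \int d\Omega\,W(\Omega)\,(w,e^{-\tau\mathcal D}f). \tag{24}
$$

On the right, $\mathcal D$ is given by Eq. (23) at $\nu=-i\Omega$. The weight $W$ can represent an arbitrarily narrow, fixed spread of atom number between experimental runs.

To prove this, replace $\Lambda$ by $\gamma_\epsilon L+\nu Q$. For ${\rm Re}\,\nu>0$, the argument of Sec. III C applies with $\ell=1$. The extra term in Eq. (15) is nonnegative, and by the Schwarz inequality it contributes only $O(\sqrt{\gamma_\epsilon})$ to the tested equations. The two matrix elements in Eq. (24) therefore agree in the limit at every such $\nu$.

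Both are analytic in $\nu$ and bounded by $\|w\|\|f\|$. Both are continuous up to the imaginary axis for $\nu\neq0$, the second by Eq. (23) and the Trotter–Kurtz theorem. The Poisson formula for the half-plane then gives Eq. (24) for every Lorentzian $W$. Linear combinations of Lorentzians are dense among integrable functions, which completes the proof.

## V. Frequencies and damping rates

For $\Lambda=\nu Q$, the mode equation (13) reads

$$
-\big[\Phi(\nu s)\,u_j'\big]'=\mu_j\,s\,u_j,\qquad \omega_j-i\Gamma_j=\frac{\omega_z^2}{\omega_\perp}\,\frac{\mu_j}{\Omega+i\gamma}. \tag{25}
$$

Equations (18) and (25) determine the modes at all values of $\Omega$ and $\gamma$.

The limiting cases involve the nonzero eigenvalues $a_1<a_2<\cdots$ of

$$
-U_j''=a_j\,e^{-z^2/2}U_j,\qquad U_j'(\pm\infty)=0. \tag{26}
$$

They are simple, because the Wronskian of two solutions vanishes at infinity. The dipole mode is $j=1$, with $a_1\simeq1.342$ [9,10], and the quadrupole mode is $j=2$.

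### A. Weak radial coupling

For $|\nu|\ll1$ we have $\Phi=\Phi_0+O(|\nu|^2)$, so $\mu_j=\Phi_0a_j+O(|\nu|^2)$. This extends the relaxation rate of Ref. [10] to complex $\nu$. The collisionless dipole frequency is $3.39\,\hbar\omega_z^2/gn$, whereas the moment method gives the coefficient $2\sqrt2\simeq2.83$.

### B. Onset of Landau damping

Set $\gamma=0$ and normalize $\|u_j\|=1$. The real part of $(u_j,\mathcal Du_j)$ gives

$$
\Gamma_j=\frac{\omega_z^2}{\omega_\perp}\int dz\,s\,{\rm Re}\,D(-i\Omega s)\,|u_j'|^2. \tag{27}
$$

This vanishes for $\Omega\le2$. For $\Omega>2$, the factor ${\rm Re}\,D$ is positive on an interval around $z=0$. If $u_j'$ vanished on that interval, Eq. (25) would force $u_j=0$ there and hence everywhere. We conclude that

$$
\Gamma_j>0\quad\text{if and only if}\quad gn>2\hbar\omega_\perp . \tag{28}
$$

For $^{87}$Rb in the JILA trap, the threshold is $n\simeq6\times10^{13}\ {\rm cm}^{-3}$.

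At $\Omega=2$, Eq. (25) is self-adjoint with simple eigenvalues. Denote its real normalized modes by $u_{j*}$. Put $\Omega=2+\delta$ and let $\delta\to0^+$. Norm continuity of Eq. (23) gives $u_j\to u_{j*}$. The relation $u_j'=\mu_jJ_{u_j}/\Phi$ makes the convergence of $u_j$ and $u_j'$ locally uniform. For even modes, the same is true of $u_j'/z$.

In the resonant region $\Omega s-2=\delta-z^2+O(\delta^2)$. Equations (21) and (27) give

$$
\Gamma_j\simeq\frac{\omega_z^2}{\omega_\perp}\,\frac{\pi}{24}\int_{-\sqrt\delta}^{\sqrt\delta}(\delta-z^2)^3|u_j'|^2dz .
$$

For the dipole mode and all other odd modes, this is

$$
\Gamma_j\simeq\frac{4\pi}{105}\,\frac{\omega_z^2}{\omega_\perp}\,u_{j*}'(0)^2\,(\Omega-2)^{7/2}. \tag{29}
$$

For the quadrupole mode and all other even modes, the current has a node at the trap center, and

$$
\Gamma_j\simeq\frac{4\pi}{945}\,\frac{\omega_z^2}{\omega_\perp}\,u_{j*}''(0)^2\,(\Omega-2)^{9/2}. \tag{30}
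$$

Neither coefficient vanishes. A nonzero solution cannot have $u(0)=u'(0)=0$, and for even modes $u_{j*}''(0)=-\mu_ju_{j*}(0)/\Phi(-2i)$.

### C. Strong radial coupling

Let $|\nu|\to\infty$. By Eq. (19), $\Phi(\nu s)=\mathcal L(\nu)-z^2/2+o(1)$ at each $z$, so

$$
\frac{\mathcal L^2}{\Phi(\nu s)}-\mathcal L\ \longrightarrow\ \frac{z^2}{2}.
$$

The left side is bounded by $C(1+z^4)$. This follows from Eq. (19) when $z^2\le\ln|\nu|$, and from Eq. (22) otherwise. Dominated convergence in Eq. (12) gives, in operator norm,

$$
\mathcal L\,\mathcal G[1/\Phi(\nu s)]=\mathcal G[1]+\mathcal L^{-1}\mathcal G[z^2/2]+o(\mathcal L^{-1}).
$$

First-order perturbation of the simple eigenvalue $1/a_j$ of $\mathcal G[1]$ now yields, for each fixed $j$,

$$
\omega_j-i\Gamma_j=\frac{a_j\omega_z^2}{\omega_\perp(\Omega+i\gamma)}\left[\ln\frac{\gamma-i\Omega}{\sqrt{2\ln|\nu|}}+c_0-\beta_j+o(1)\right], \tag{31}
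$$

where $\beta_j=\int z^2U_j'^2dz\big/\big(2\int U_j'^2dz\big)$. The error is uniform in $\gamma/\Omega$, including $\gamma=0$.

In the collisionless case, Eq. (31) becomes

$$
\omega_j=\frac{a_j\hbar\omega_z^2}{gn}\left[\ln\frac{\Omega}{\sqrt{2\ln\Omega}}+c_0-\beta_j+o(1)\right],\qquad
\Gamma_j=\frac{a_j\hbar\omega_z^2}{gn}\left[\frac\pi2+o(1)\right]. \tag{32}
$$

The leading Landau rate depends on neither temperature nor $\omega_\perp$. It falls off as $1/n$, whereas the homogeneous-gas rate is exponentially small in $n^2$.

With collisions, the phase of Eq. (31) gives

$$
-\arg(\omega_j-i\Gamma_j)=\arctan\frac\gamma\Omega+\frac{\arctan(\Omega/\gamma)+o(1)}{\ln|\nu|}. \tag{33}
$$

The moment method contains only the first term. The second dominates whenever $\Omega/\gamma\gg\ln\Omega$.

The logarithm is also present for the full collision integral. In the Appendix we show that, when the density is scaled by $N\to\infty$ at fixed $\gamma>0$ and $\Omega$,

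$$
\lambda_j=a_j\,\tau_\Lambda\,\frac{\ln N}{N}\,[1+o(1)],\qquad \tau_\Lambda=P(v_z\Lambda^{-1}v_z). \tag{34}
$$

Here $\tau_\Lambda/N$ is the exact complex diffusion time of a uniform gas at the peak density.

## VI. Conclusion

We have obtained the axial spin waves of an elongated Boltzmann gas directly from the three-dimensional linearized kinetic equation, with no moment truncation and no assumed radial profile. Two conclusions of the moment theory change once $gn$ is comparable to $\hbar\omega_\perp$. The radial motion no longer decouples, and it damps every axial spin wave above $gn=2\hbar\omega_\perp$ even without collisions. The $1/n$ law for the frequency acquires a complex logarithm, whose phase fixes the high-density Landau rate.

The results are exact at order $\omega_z^2/\omega_\perp$. We have not bounded the rate of convergence in $\omega_z/\omega_\perp$, and the threshold and high-density limits are taken after the elongated limit. The axial resonances at $gn\sim\hbar\omega_z$ studied in Ref. [6] lie outside this regime. Since the new threshold depends on $\omega_\perp$, it could be sought by relaxing the radial confinement at fixed peak density.

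## Appendix: High-density limit of the diffusion coefficient

### 1. Relaxation-time model and collisionless gas

Put $A=y+b$ and measure time from the outer turning point. Then $\nu\rho$ equals

$$
q(t)=\eta\,e^{2y\sin^2t},\qquad \eta=\nu e^{-b-2y}.
$$

The inverse of $\partial_t+q$ on $\pi$-periodic functions is

$$
(Rf)(t)=\frac{1}{1-e^{-\pi\bar q}}\int_{t-\pi}^te^{-\int_{t'}^tq}\,f(t')\,dt' .
$$

With $F=\overline{R1}$, Eq. (4) gives

$$
\Phi(\nu)=\int_0^\infty db\,\frac{e^{-b}}{\sqrt b}\int_0^\infty dy\,\frac{4y}{\sqrt{b+2y}}\;\eta F. \tag{A1}
$$

Define $F_1=(1-e^{-\pi\bar q})F$. Whenever ${\rm Re}\,q\ge0$,

$$
|F_1|\le\pi,\qquad |F-F_1|\le\frac{\pi}{e^{\pi{\rm Re}\,\bar q}-1}\le\frac{1}{{\rm Re}\,\bar q}. \tag{A2}
$$

**Deformation of the contour.** Let $\theta=\arg\nu$, at first with $|\theta|<\pi/2$. Move the $y$ contour to the segment $y=i\theta\xi/2$, $0\le\xi\le1$, followed by the line $y=x+i\theta/2$, $x\ge0$. In the region swept out, $\arg q$ lies between $0$ and $\theta$. The integrand is therefore analytic there, and by Eq. (A2) it decays exponentially in $x$.

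On the line, $\eta$ is real and positive. The inequality $\cos(\theta a)\ge1-a$ for $0\le a\le1$ gives

$$
{\rm Re}\,\bar q\ge\tfrac12|\eta|\xi\quad\text{(segment)},\qquad {\rm Re}\,\bar q\ge\frac{c\,\eta\,e^{2x}}{(1+x)^{3/2}}\quad\text{(line)}. \tag{A3}
$$

These bounds hold uniformly for $|\theta|\le\pi/2$.

By Eqs. (A2) and (A3), the part of the integrand containing $F-F_1$ has an integrable majorant independent of $\nu$. The other part obeys $|\eta F_1|\le\pi|\nu|e^{-2{\rm Re}\,y}$. Dominated convergence shows that $\Phi$ is continuous for ${\rm Re}\,\nu\ge0$, $\nu\ne0$, and continuity at $\nu=0$ follows from Eq. (18). It also shows that the contribution of $F-F_1$ vanishes as $|\nu|\to\infty$.

**Bounds on $F_1$.** For a constant $k\ge0$, put $\varphi=1/(q+k)$. Then

$$
1=(\pm\partial_t+q)\varphi+(k\varphi\mp\dot\varphi).
$$

Using one sign on each side of $R$ gives the identity

$$
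F=\overline{\varphi+k\varphi^2}+\overline{(k\varphi+\dot\varphi)\,R\,(k\varphi-\dot\varphi)}. \tag{A4}
$$

First choose $k=0$. The function $\eta\varphi=e^{-2y\sin^2t}$ has mean $H(y)=e^{-y}I_0(y)$, and its variation over a period is bounded on the whole contour. Hence

$$
\eta F_1=(1-e^{-\pi\bar q})H+O(1/|\eta|). \tag{A5}
$$

On the part of the contour with ${\rm Re}\,y\le1$, it follows that $\eta F_1$ is bounded and tends to $H$.

For $x\ge1$, choose instead $k=2\sqrt x$, and set $p=\eta/k$ and $v=kt$. We have $|\varphi|\le k^{-3/4}|q|^{-1/4}$ and $|\dot\varphi|\le4|y\,t\,\varphi|$, so

$$
|k\varphi|+|\dot\varphi|\le Cp^{-1/4}e^{-cv^2}\qquad(|t|\le\pi/2).
$$

For $p\le1$, Eq. (A4) then gives $\sqrt x\,|\eta F_1|\le Cp^{1/2}$. For $p\ge1$, Eqs. (A3) and (A5) give $\sqrt x\,|\eta F_1-H|\le C/p$. Since $\sqrt x\,|H|$ is bounded, we have for all $p$

$$
\sqrt x\,|\eta F_1|\le Cp^{1/2},\qquad \sqrt x\,|\eta F_1-H|\le Cp^{-1/2}. \tag{A6}
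$$

The same Gaussian bound lets us take $x\to\infty$ at fixed $p$ in Eq. (A4). In this limit $q/k\to pe^{v^2/2}$, independently of $\theta$, and the weight of paths through the inner turning point tends to zero. Undoing the identity (A4) on the real line gives

$$
\sqrt x\,\eta F_1\to\frac{p\,\Psi(p)}{2\pi},\qquad \Psi(p)=\iint_{v'<v}dv\,dv'\exp\left(-p\int_{v'}^ve^{w^2/2}dw\right).
$$

**Evaluation.** Define $X$ by $|\nu|e^{-2X}=2\sqrt X$, and put $Y=X+i\theta/2$. Split $\eta F_1$ into $H\,\Theta(X-{\rm Re}\,y)$ and a remainder, where $\Theta$ is the step function.

In the first part the $b$ integral equals $e^yK_0(y)$. This part therefore contributes

$$
\int_0^Y4yK_0I_0\,dy=2Y^2\big[K_0I_0+K_1I_1\big](Y)=2Y+o(1).
$$

By the definition of $X$, this equals $\ln\nu-\frac12\ln(2\ln|\nu|)+o(1)$.

The remainder contributes $o(1)$ from ${\rm Re}\,y\le1$. For $x\ge1$ we have $p=e^{-b-2(x-X)}\sqrt{X/x}$, and Eq. (A6) bounds its integrand by $Cb^{-1/2}e^{-b/2}e^{-|x-X|}$. We may therefore take the limit at fixed $b$ and $x-X$. Using $\sqrt xH\to1/\sqrt{2\pi}$, we obtain

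$$
\int_0^\infty db\,\frac{e^{-b}}{\sqrt{\pi b}}\int_0^\infty\frac{dp}{p}\left[\frac{p\Psi(p)}{\sqrt{2\pi}}-\Theta(p-e^{-b})\right].
$$

This is the real number

$$
c_0=\int_0^\infty dp\left[\frac{\Psi(p)}{\sqrt{2\pi}}-\frac{\Theta(p-1)}{p}\right]-\frac12. \tag{A7}
$$

All bounds and limits were uniform in $\theta$, so Eq. (19) follows.

### 2. Full collision integral

We compare Eq. (6) for $N\Lambda$ with the scalar problem $(B+N)G=N/\rho$. By Eqs. (9) and (19),

$$
\|G\|_\rho^2=\langle G\rangle=\Phi(N)=\ln N+O(\ln\ln N).
$$

Let $G_0=\rho^{-1}\phi(N\rho/\ln N)$, where $\phi$ rises smoothly from 0 to 1 on $[1,2]$. Direct integration shows that $\langle G_0\rangle$ and $\|G_0\|_\rho^2$ also equal $\ln N+O(\ln\ln N)$, and that $\|BG_0\|_\rho=O(N/\sqrt{\ln N})$. Since $\langle\rho G_0G\rangle=\langle G_0\rangle+N^{-1}\langle\rho\,GBG_0\rangle$, we obtain

$$
\|G-G_0\|_\rho^2=O(\ln\ln N).
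$$

To include the weight $\ell$, use $\ell\le C(1+|v_z|)(1+\sqrt E)$. Orbits with $E>2\ln N$ contribute $o(1)$, because $\overline{\rho G^2}=\bar G\le\pi N+1/\bar\rho$ by Eq. (A2), and $\rho G_0^2\le N$. Thus

$$
\|\ell^{1/2}v_z(G-G_0)\|_\rho^2=O(\sqrt{\ln N}\,\ln\ln N)=o(\ln N). \tag{A8}
$$

Let $\Xi=\Lambda^{-1}v_z$. Choose a smooth function $\Xi_1(\mathbf v)$ of compact support, odd in $v_z$, with $P(\ell|\Xi_1-\Xi|^2)\le\delta^2$. The exact solution $Z=N\chi$ obeys $(B/N+\Lambda)Z=v_z/\rho$. The trial function $\Xi_1G_0+v_z(G-G_0)$ leaves the residual

$$
N^{-1}B[(\Xi_1-v_z)G_0]+G_0\Lambda(\Xi_1-\Xi)+(\Lambda-1)[v_z(G-G_0)].
$$

In the norm $\|\ell^{-1/2}\cdot\|_\rho$, this is at most $[C\delta+o(1)]\sqrt{\ln N}$. By Eq. (2), the error of the trial function obeys a bound of the same form in the norm $\|\ell^{1/2}\cdot\|_\rho$. Since $\delta$ is arbitrary,

$$
\|\ell^{1/2}(Z-\Xi G_0)\|_\rho=o(\sqrt{\ln N}). \tag{A9}
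$$

Let $\tilde G$ be $G$ with the velocities reversed, so that $(-B+N)\tilde G=N/\rho$. Integration by parts, followed by Eqs. (A8) and (A9), gives

$$
ND[N\Lambda]=\langle v_zZ\rangle=\langle\tilde G\rangle+\langle\rho\,v_z\tilde G\,(1-\Lambda)Z\rangle=[\tau_\Lambda+o(1)]\ln N .
$$

Here $\tau_\Lambda\ne0$, because its real part is positive.

It follows that $(\ln N)/N\kappa(z)\to1/\tau_\Lambda$ at each $z$. This quantity is bounded by $C(1+z^2)$, by the result just proved for $z^2\le\ln N$ and by Eq. (10) otherwise. Equation (12) gives $(\ln N/N)\,\mathcal D^{-1}\to\mathcal G[1]/\tau_\Lambda$ in norm, which proves Eq. (34).

## References

[1] C. Lhuillier and F. Laloë, J. Phys. (Paris) **43**, 197 and 225 (1982); L. P. Lévy and A. E. Ruckenstein, Phys. Rev. Lett. **52**, 1512 (1984).

[2] H. J. Lewandowski, D. M. Harber, D. L. Whitaker, and E. A. Cornell, Phys. Rev. Lett. **88**, 070403 (2002).

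[3] J. M. McGuirk, H. J. Lewandowski, D. M. Harber, T. Nikuni, J. E. Williams, and E. A. Cornell, Phys. Rev. Lett. **89**, 090402 (2002).

[4] T. Nikuni, J. E. Williams, and C. W. Clark, Phys. Rev. A **66**, 043411 (2002).

[5] M. Ö. Oktel and L. S. Levitov, Phys. Rev. Lett. **83**, 6 (1999).

[6] R. J. Ragan, W. J. Mullin, and E. B. Wiita, *Landau damping of spin waves in trapped Boltzmann gases*, arXiv:cond-mat/0502189.

[7] W. J. Mullin and R. J. Ragan, Phys. Rev. A **74**, 043607 (2006).

[8] T. Enss, Phys. Rev. A **91**, 023614 (2015).

[9] G. M. Bruun and C. J. Pethick, Phys. Rev. Lett. **107**, 255302 (2011).

[10] O. Goulko, F. Chevy, and C. Lobo, Phys. Rev. Lett. **111**, 190402 (2013), and its Supplemental Material; arXiv:1307.6395.

[11] C. Cercignani, R. Illner, and M. Pulvirenti, *The Mathematical Theory of Dilute Gases* (Springer, 1994), Chap. 7.

[12] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Chap. 1, Theorem 6.1.
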